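\documentclass[preprint]{elsarticle}

\usepackage{amsfonts, amsthm, amsmath}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LL}{L\log^{1/2}L}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{An Optional Stopping Theorem for $BV$ Functions on the Wiener Space and a Sharp Ocone-Karatzas Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

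\begin{abstract}
We show that the Ocone-Karatzas representation of a $BV$ function on the classical Wiener space converges in the $BV$ norm. We also show that its integrand remains the density of a finite derivative measure on the whole of $\LL$, with a sharp estimate, and under no weaker condition on the law. The main tool is that stopping a Brownian martingale when it leaves an interval does not increase the total variation of its terminal value. Doob inequalities for the perimeter and for the $(1,1)$-capacity follow, with optimal constants.
\end{abstract}

\maketitle

\section{Introduction}

The problem of computing the integrand in the It\^o representation
\begin{equation}\label{eq-intro}
f=\E[f]+\int_0^T H_s\,dW_s
\end{equation}
goes back to J.M.C.~Clark \cite{clark}. D.~Ocone \cite{ocone} expressed $H$ through the Malliavin derivative of $f$, and I.~Karatzas, D.~Ocone and J.~Li \cite{kol} reached the Sobolev space $\D^{1,1}$. A.S.~\"Ust\"unel's version for Meyer-Watanabe distributions (\cite{ustunel}, Theorem 6.1.4) covers every $f\in L^p$ with $p>1$, but its framework excludes the exponent $p=1$.

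At this endpoint, the most general result we know is due to M.~Pratelli and D.~Trevisan \cite{pt}. It concerns the functions of bounded variation ($BV$) of \cite{fuku,hino,ammp}, whose derivative $Df$ can be read as a real measure on $\Omega\times\,]0,T]$. They prove that the restriction of this measure to the strictly predictable $\sigma$-algebra $\cP$ has a density $H$ with respect to the product of the Wiener and Lebesgue measures. This density satisfies \eqref{eq-intro} and $\int_0^T\E|H_s|\,ds\le T^{1/2}|Df|(\Omega)$. Our main result, Theorem \ref{thm-main}, improves their theorem in three directions.

The first, and the principal one, is the sense in which \eqref{eq-intro} holds. The stochastic integral is defined by localization, and in \cite{pt} the localized integrals are shown to converge in the Orlicz space $\LL$. Along an arbitrary localizing sequence they need not even be $BV$. We prove that, if $\tau_n$ is the exit time of the martingale $\E[f|\F_t]$ from $]-n,n[$, then they are $BV$ and
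\[
\Big\|f-\E[f]-\int_0^{\tau_n}H_s\,dW_s\Big\|_{BV}\longrightarrow 0 .
\]
Thus the whole of $Df$, singular part included, is the limit in total variation of the derivatives of bounded It\^o integrals. A converse also holds (Proposition \ref{prop-converse}).

Secondly, bounded variation is not needed in order to obtain $H$ as a density. For every $f\in\LL$, integration by parts defines a finite measure on $\cP$, whose density satisfies \eqref{eq-intro} and
\[
\Big(\int_0^T\big(\E|H_s|\big)^2ds\Big)^{1/2}\le\int_\R\cU\big(\Prob(f>r)\big)\,dr ,
\]
where $\cU$ is the Gaussian isoperimetric function. The right side is finite precisely on $\LL$, and is at most $|Df|(\Omega)$ when $f$ is $BV$. This settles the question, raised in Section 4.2 of \cite{pt}, of the integrability of $H$ on $\LL$. Neither the space nor the estimate can be improved by conditions on the law of $f$ (Proposition \ref{prop-optimal}). Thirdly, for $BV$ functions the absolute continuity on $\cP$ is not an effect of cancellation: it holds for the total variation of the measure on $\Omega\times\,]0,T]$.

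The first improvement rests on an optional stopping theorem (Theorem \ref{thm-stopping}), which appears to be new: if $\tau$ is the exit time of $M_t=\E[f|\F_t]$ from an interval, then $|DM_\tau|(\Omega)\le|Df|(\Omega)$. As applications, we obtain versions of Doob's maximal inequality in which probability is replaced by perimeter or by capacity (Propositions \ref{prop-perimeter} and \ref{prop-capacity}).

Several ideas are borrowed. The proof of the stopping theorem uses the martingales of J.~Az\'ema and M.~Yor \cite{ay} and a discrete form of the balayage formula (\cite{ry}, Chapter VI, \S4). Bounding the variation of a martingale by the maximal covariance of its terminal law with a Gaussian law is a device of B.~De Meyer \cite{demeyer}. For square integrable laws, the resulting sharp bound on $\E\int_0^TH_s\,ds$ and its extremals are a case of the martingale Benamou-Brenier problem \cite{bbhk}. Our contribution on this point is the passage to the endpoint, where the integrability of $H$ is itself in question. The closest results to Proposition \ref{prop-perimeter} are J.~Weigt's estimates \cite{weigt} for Euclidean maximal functions of indicators, which are proved by geometric methods. Further work on $BV$ regularity related to the maximum of the Wiener process is in \cite{trev-cap,trev-max}.

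Section \ref{sec-prelim} contains the notation and the known facts that we use. The stopping theorem is proved in Section \ref{sec-stopping}, the main result in Section \ref{sec-main}, and the applications in Section \ref{sec-appl}.

\section{Notation and preliminary results}\label{sec-prelim}

\subsection{Malliavin calculus}

Let $\Omega=C_0([0,T])$, with Borel $\sigma$-algebra $\mathcal A$, Wiener measure $\Prob$ and canonical process $W$. The natural filtration of $W$ is $(\F_t)$. Martingales and stopping times refer to its usual augmentation. Lebesgue measure is denoted by $\lambda$, and the norm and scalar product of $L^2(0,T)$ by $|\cdot|_2$ and $\langle\cdot,\cdot\rangle_2$.

A function $g=\phi(W_{t_1},\dots,W_{t_n})$ with $\phi\in C^1_b(\R^n)$ is called \emph{smooth}, and \emph{$s$-smooth} if all $t_i\le s$. Its Malliavin derivative is
\[
\nabla g=\sum_i\partial_i\phi(W_{t_1},\dots,W_{t_n})\,I_{]0,t_i]},
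\]
whose value at time $r$ is written $\partial_rg$. The domain of the closure of $\nabla$ in $L^p(\Prob)$ is $\D^{1,p}$, and $\|g\|_{1,1}=\E|g|+\E|\nabla g|_2$. We use the standard rules of calculus \cite{nualart}, among them
\[
\nabla(u\vee v)=I_{\{u\ge v\}}\nabla u+I_{\{u<v\}}\nabla v .
\]
If $(u_n)$ is bounded in $\D^{1,2}$ and converges to $u$ in $L^2(\Prob)$, then $u\in\D^{1,2}$ and $\nabla u_n\to\nabla u$ weakly in $L^2$ (\cite{nualart}, Lemma 1.2.3).

For $f\in L^1(\Prob)$, we write $M^f$ for the continuous version of $\E[f|\F_t]$ and $S^f=\max_tM^f_t$. The superscript is dropped when no confusion can arise. For smooth $f$ we always take the version
\[
M^f_t(\omega)=\int_\Omega f\big(\omega(\cdot\wedge t)+\omega'(\cdot\vee t)-\omega'(t)\big)\,\Prob(d\omega') .
\]
This formula shows that $M^f$ is a continuous map from $\Omega$ to $C([0,T])$, that each $M^f_t$ is smooth, and that $\nabla M^f_t=I_{]0,t]}\E[\nabla f|\F_t]$. In particular,
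\begin{equation}\label{eq-gradient}
|\nabla M^f_t|_2\le\E\big[\,|\nabla f|_2\,\big|\,\F_t\big].
\end{equation}

\subsection{$BV$ functions}

The space $\LL$ consists of the random variables $f$ such that $|f|\log^{1/2}(1+|f|)$ is integrable. The elementary inequality
\begin{equation}\label{eq-young}
|xy|\le2|x|\log^{1/2}(1+|x|)+|y|e^{y^2/4}
\end{equation}
shows that $fY$ is then integrable for every Gaussian random variable $Y$.

A function $f\in\LL$ is $BV$ if there is an $L^2(0,T)$-valued measure $Df$ on $\Omega$, of finite total variation, such that
\[
\int g\,d\langle Df,k\rangle_2=\E\Big[f\Big(g\int_0^Tk\,dW-\langle\nabla g,k\rangle_2\Big)\Big]
\]
for all smooth $g$ and $k\in L^2(0,T)$. Write $Df=\sigma.|Df|$ and choose a jointly measurable version of $\sigma(\omega)(t)$. As in \cite{pt}, Section 2.3, this gives a finite real measure $\mu_f=\sigma.(|Df|\otimes\lambda)$ on $\Omega_T=\Omega\times\,]0,T]$. For smooth $g$ and $s<t$, it satisfies
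\begin{equation}\label{eq-ibp}
\int gI_{]s,t]}\,d\mu_f=\E\big[fg\,(W_t-W_s)\big]-\E\Big[f\int_s^t\partial_rg\,dr\Big].
\end{equation}

We set $V(f)=|Df|(\Omega)$ if $f$ is $BV$, and $V(f)=\infty$ for every other $f\in L^1(\Prob)$. The $BV$ norm is $\|f\|_{BV}=\E|f|+V(f)$, and the perimeter of a set is $\Per(A)=V(I_A)$. A sequence of $BV$ functions $f_n$ converges \emph{strictly} to a $BV$ function $f$ if $f_n\to f$ in $L^1(\Prob)$ and $V(f_n)\to V(f)$. The following result comes from \cite{hino}, Theorem 3.7, and \cite{ammp}, Theorem 4.1. For this formulation, see \cite{trev-cap}, Corollary 2.3.

\begin{theorem}\label{thm-approx}
The functional $V$ is lower semicontinuous on $L^1(\Prob)$, and $V(f)=\E|\nabla f|_2$ for $f\in\D^{1,1}$. Every $BV$ function is a strict limit of smooth functions.
\end{theorem}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\cU=\varphi\circ\Phi^{-1}$, with $\cU(0)=\cU(1)=0$. We also recall the coarea formula and the Gaussian isoperimetric inequality (see \cite{ammp,ledoux}): for a $BV$ function $f$ and a Borel set $A$,
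\begin{equation}\label{eq-coarea}
V(f)=\int_\R\Per(\{f>r\})\,dr,\qquad\Per(A)\ge\cU(\Prob(A)).
\end{equation}
Half-spaces give equality in the latter.

\subsection{Maximal covariance and the space $\LL$}

For $f\in L^1(\Prob)$, define
\[
\Gamma(f)=\int_\R\cU\big(\Prob(f>r)\big)\,dr\in[0,\infty].
\]
By \eqref{eq-coarea}, $\Gamma(f)\le V(f)$. Let $Z$ be standard normal, and let $q$ be a nondecreasing function such that $q(Z)$ has the law of $f$. Since $\E[ZI_{\{q(Z)>r\}}]=\cU(\Prob(f>r))$, Tonelli's theorem gives
\begin{equation}\label{eq-gamma}
\Gamma(f)=\E\big[(q(Z)-q(0))\,Z\big].
\end{equation}

\begin{lemma}\label{lem-gamma}
An integrable $f$ belongs to $\LL$ if and only if $\Gamma(f)<\infty$. In that case, $\E[fY]\le\Gamma(f)$ for every standard normal random variable $Y$ on $\Omega$. A family on which both $|\E[f]|$ and $\Gamma(f)$ are bounded is uniformly integrable.
\end{lemma}

\begin{proof}
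If $f\in\LL$, then $\Gamma(f)<\infty$ by \eqref{eq-young} and \eqref{eq-gamma}. By Fubini's theorem, $\E[fY]=\int_\R\E[YI_{\{f>r\}}]\,dr$. Among events $A$ of given probability, $\E[YI_A]$ is largest for a superlevel set of $Y$, where it equals $\cU(\Prob(A))$. Hence $\E[fY]\le\Gamma(f)$.

Conversely, let $\Gamma(f)<\infty$ and $p(z)=|q(z)-q(0)|$. On each half-line $p$ is a nondecreasing function of $|z|$. Chebyshev's association inequality therefore gives $\E[p(Z)]\,\E|Z|\le\Gamma(f)$. Monotonicity also gives $p(z)\Phi(-|z|)\le\E[p(Z)]$. As $\Phi(-|z|)\ge ce^{-z^2}$ for some $c>0$, we have $\log^{1/2}(1+p(z))\le C+|z|$, where $C$ depends only on an upper bound for $\Gamma(f)$. Thus
\[
\E\big[p(Z)\log^{1/2}(1+p(Z))\big]\le C\,\E[p(Z)]+\Gamma(f).
\]
Together with $|q(0)-\E[f]|\le\E[p(Z)]$, this proves the remaining assertions.
\end{proof}

\section{An optional stopping theorem}\label{sec-stopping}

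Optional stopping does not increase the $L^1$ norm of the terminal value of a martingale. We show that, for exit times of the martingale itself, the same is true of the total variation.

\begin{theorem}\label{thm-stopping}
Let $f$ be a $BV$ function, let $-\infty\le a<\E[f]<b\le\infty$, and let
\[
\tau=\inf\{t:M^f_t\notin\,]a,b[\,\}\wedge T .
\]
Then $M^f_\tau$ is $BV$, and $V(M^f_\tau)\le V(f)$.
\end{theorem}

We first consider a single barrier. For $f\in L^1(\Prob)$ and $b>\E[f]$, the value of $M^f$ stopped at its first visit to $b$ is
\[
R_bf=f+(b-f)I_{\{S^f\ge b\}} .
\]
The map $R_b$ is not linear. Informally, it erases the derivative of $f$ on $\{S>b\}$ and creates a jump across $\{S=b\}$. We have to prove that the mass created is at most the mass erased.

\begin{lemma}\label{lem-cont}
We have $\E|R_bf|\le\E|f|$ and $\E|f-R_bf|=2\,\E[(f-b)^+]$. If $f_n\to f$ in $L^1(\Prob)$ and $b_n\to b>\E[f]$, then $R_{b_n}f_n\to R_bf$ in $L^1(\Prob)$.
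\end{lemma}

\begin{proof}
Optional stopping gives the inequality, and also
\begin{equation}\label{eq-os}
\E\big[(b-f)I_{\{S\ge b\}}\big]=0 .
\end{equation}
The formula for $\E|f-R_bf|$ follows, because $\{f>b\}\subset\{S\ge b\}$.

Applying \eqref{eq-os} to levels decreasing to $b$, we get $\E[(b-f)I_{\{S>b\}}]=0$, and so $\E[(b-f)I_{\{S=b\}}]=0$. Since $f\le S$, it follows that $f=b$ a.s.\ on $\{S=b\}$. By Doob's inequality, $S^{f_n}\to S^f$ in probability. Hence $(b-f)I_{\{S^{f_n}\ge b_n\}}$ converges to $(b-f)I_{\{S^f\ge b\}}$ in probability, and in $L^1(\Prob)$ by domination. Replacing $b-f$ with $b_n-f_n$ produces an error which vanishes in $L^1(\Prob)$.
\end{proof}

The jump disappears if we average over the barrier. Given a probability density $\rho\in C^1_c(\,]\E[f],\infty[\,)$, put $\theta(y)=\int_{-\infty}^y\rho(b)\,db$ and
\[
R_\rho f=\int R_bf\,\rho(b)\,db=G(f,S),\qquad G(x,y)=x+\int_{-\infty}^y(b-x)\rho(b)\,db .
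\]
This is the terminal value of an Az\'ema-Yor martingale. The next lemma is the central estimate.

\begin{lemma}\label{lem-key}
If $f$ is smooth, then $R_\rho f\in\D^{1,2}$ and
\[
\nabla R_\rho f=(1-\theta(S))\nabla f+Y,\qquad\text{where}\quad\E|Y|_2\le\E\big[\theta(S)\,|\nabla f|_2\big].
\]
In particular, $V(R_\rho f)\le V(f)$ and $\|R_\rho f\|_{1,1}\le\|f\|_{1,1}$.
\end{lemma}

\begin{proof}
Let $N$ be the bounded continuous martingale with terminal value $|\nabla f|_2$. Fix $n\ge1$. For $0\le k\le n$, put
\[
t_k=kT/n,\qquad m_k=M_{t_k},\qquad s_k=\max_{j\le k}m_j,\qquad\kappa(k)=\min\{j:m_j=s_k\}.
\]
Then $s_n\in\D^{1,2}$, with $\nabla s_n=\sum_jI_{\{\kappa(n)=j\}}\nabla m_j$. By the chain rule,
\[
\nabla G(f,s_n)=(1-\theta(s_n))\nabla f+Y_n,\qquad Y_n=(s_n-f)\rho(s_n)\nabla s_n .
\]
These derivatives are bounded uniformly in $n$, and $s_n\to S$ boundedly as $n\to\infty$. Therefore $G(f,S)\in\D^{1,2}$, and $Y_n$ converges weakly in $L^2$ to $Y=\nabla G(f,S)-(1-\theta(S))\nabla f$. By convexity,
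\begin{equation}\label{eq-weak}
\E|Y|_2\le\liminf_n\E|Y_n|_2 .
\end{equation}

Let $\zeta_k=\rho(s_k)N_{t_{\kappa(k)}}$, which is bounded and adapted to $(\F_{t_k})$. Since $f=m_n\le s_n$, inequality \eqref{eq-gradient} gives $|Y_n|_2\le\zeta_n(s_n-m_n)$. We can have $\zeta_{k+1}\ne\zeta_k$ only if $m_{k+1}>s_k$, and in that case $s_{k+1}=m_{k+1}$. Hence
\[
\zeta_{k+1}(s_{k+1}-m_{k+1})=\zeta_k(s_{k+1}-m_{k+1})
\]
for every $k<n$. Summing the increments and using $s_0=m_0$, we obtain the balayage identity
\[
\zeta_n(s_n-m_n)=\sum_{k<n}\zeta_k(s_{k+1}-s_k)-\sum_{k<n}\zeta_k(m_{k+1}-m_k).
\]
The last sum has zero mean, so
\begin{equation}\label{eq-sigma}
\E|Y_n|_2\le\E[\Sigma_n],\qquad\Sigma_n=\sum_{k<n}\rho(s_k)N_{t_{\kappa(k)}}(s_{k+1}-s_k).
\end{equation}

We compare $\Sigma_n$ with
\[
\Sigma_n'=\sum_{k<n}N_{t_{k+1}}\big(\theta(s_{k+1})-\theta(s_k)\big)=\sum_{k<n}\rho(\xi_k)N_{t_{k+1}}(s_{k+1}-s_k),
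\]
where $\xi_k\in[s_k,s_{k+1}]$ is given by the mean value theorem. As $N$ is a martingale and $\theta(s_0)=\theta(\E[f])=0$,
\begin{equation}\label{eq-sigma-prime}
\E[\Sigma_n']=\E[N_T\,\theta(s_n)]\longrightarrow\E\big[\theta(S)\,|\nabla f|_2\big].
\end{equation}

Let $\osc(\delta)=\sup_{|t-r|\le\delta}(|M_t-M_r|+|N_t-N_r|)$. Each increment $s_{k+1}-s_k$ is at most $\osc(T/n)$, and their sum is at most $2\sup|f|$. If $s_{k+1}>s_k$, then $\kappa(k+1)=k+1$. Consequently, the intervals $]t_{\kappa(k)},t_{k+1}]$ corresponding to nonzero increments are pairwise disjoint. For $\delta>0$, at most $T/\delta$ of them are longer than $\delta$, and for all the others $|N_{t_{k+1}}-N_{t_{\kappa(k)}}|\le\osc(\delta)$. Since $\rho$ is bounded and Lipschitz and $N$ is bounded, we deduce that
\[
|\Sigma_n-\Sigma_n'|\le C\big(\osc(\delta)+(1+T/\delta)\osc(T/n)\big),
\]
with $C$ depending only on $f$ and $\rho$. Take expectations, and let first $n\to\infty$ and then $\delta\to0$. By bounded convergence, $\E|\Sigma_n-\Sigma_n'|\to0$. The bound on $Y$ now follows from \eqref{eq-weak}, \eqref{eq-sigma} and \eqref{eq-sigma-prime}.

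Finally, $0\le\theta\le1$ gives $V(R_\rho f)\le V(f)$, and Lemma \ref{lem-cont} gives $\E|R_\rho f|\le\E|f|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stopping}]
Suppose first that $f$ is smooth and $b$ is finite. Take densities $\rho_j$ supported in $]b,b+1/j[$. By Lemma \ref{lem-cont}, $R_{\rho_j}f\to R_bf$ in $L^1(\Prob)$. The corresponding functions $\theta_j$ are bounded by $I_{]b,\infty[}$. Lemma \ref{lem-key} and lower semicontinuity thus yield
\begin{equation}\label{eq-smooth}
V(R_bf)\le V(f),\qquad V(f-R_bf)\le2\,\E\big[I_{\{S>b\}}|\nabla f|_2\big].
\end{equation}
For a general $BV$ function $f$, take smooth $f_n\to f$ strictly. Then $R_bf_n\to R_bf$ in $L^1(\Prob)$, so the first inequality in \eqref{eq-smooth} holds for $f$ as well.

The martingale closed by $R_bf$ is $M^f$ stopped at $b$. Hence, with $R_\infty$ denoting the identity,
\begin{equation}\label{eq-two}
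M^f_\tau=-R_{-a}(-R_bf),
\end{equation}
and two applications of the one-barrier inequality complete the proof.
\end{proof}

\begin{remark}\label{rem-stopping}
The theorem fails for general stopping times, even when $f=W_T$. Let $B\subset\R$ be a Borel set whose indicator is not locally $BV$. For $n\ge3$, let $\eta_n=T$ if $W_{T/2}\in B$ and $\eta_n=T-T/n$ otherwise. These stopping times increase to $T$, and
\[
W_{\eta_n}=W_{T-T/n}+I_B(W_{T/2})\,(W_T-W_{T-T/n}).
\]
This is never $BV$, because $I_B(x)y$ is not locally $BV$ on $\R^2$.
\end{remark}

We next show that a distant barrier has a small effect in the $BV$ norm. We allow $f$ to vary, so that the result can be applied twice in \eqref{eq-two}.

\begin{theorem}\label{thm-distant}
If $f_n\to f$ strictly and $b_n\to\infty$, then $\|f_n-R_{b_n}f_n\|_{BV}\to0$.
\end{theorem}

\begin{proof}
We may assume that $b_n/2>|\E[f_n]|+1$ for all $n$. Convergence in $L^1(\Prob)$ follows from Lemma \ref{lem-cont}, since
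\[
\E[(f_n-b_n)^+]\le\E|f_n-f|+\E[(f-b_n)^+].
\]

Suppose first that every $f_n$ is smooth, and let $A_n=\{S^{f_n}>b_n\}$. By \eqref{eq-smooth}, it is enough to prove that
\begin{equation}\label{eq-goal}
\E\big[I_{A_n}|\nabla f_n|_2\big]\to0 .
\end{equation}
The gradients need not be uniformly integrable, so the fact that $\Prob(A_n)\to0$ does not suffice. Choose a density $\rho_n$ supported in $]b_n/2,b_n[$. On $A_n$ we have $R_{\rho_n}f_n=\int b\rho_n(b)\,db\ge b_n/2$. Therefore
\[
w_n=\big(2R_{\rho_n}f_n/b_n\big)^+\wedge1
\]
equals $1$ on $A_n$. By Lemma \ref{lem-key}, $\|w_n\|_{1,1}\le2\|f_n\|_{1,1}/b_n\to0$.

Fix $k>0$, and let $\chi_k(x)=((-k)\vee x)\wedge k$ and $g_n=(1-w_n)\chi_k(f_n)$. Then $g_n\to\chi_k(f)$ in $L^1(\Prob)$, and
\[
|\nabla g_n|_2\le I_{A_n^c}|\nabla f_n|_2+k\,|\nabla w_n|_2 .
\]
Lower semicontinuity and strict convergence give
\[
V(\chi_k(f))\le V(f)-\limsup_n\E\big[I_{A_n}|\nabla f_n|_2\big].
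\]
On the other hand, $V(f)\le\liminf_{k\to\infty}V(\chi_k(f))$. This proves \eqref{eq-goal}.

In the general case, $V(f_n-R_{b_n}f_n)$ is finite by Theorem \ref{thm-stopping}. By Theorem \ref{thm-approx} and Lemma \ref{lem-cont}, for each $n$ there is a smooth $\tilde f_n$ such that
\begin{gather*}
\E|\tilde f_n-f_n|+|V(\tilde f_n)-V(f_n)|\le1/n,\\
V(f_n-R_{b_n}f_n)\le V(\tilde f_n-R_{b_n}\tilde f_n)+1/n .
\end{gather*}
Then $\tilde f_n\to f$ strictly, and the smooth case applies.
\end{proof}

\section{Ocone-Karatzas formula in $\LL$ and in $BV$}\label{sec-main}

\subsection{Predictable derivatives}

Following \cite{pt}, we call \emph{strictly predictable} the $\sigma$-algebra $\cP$ on $\Omega_T$ generated by the rectangles $A\times\,]s,t]$ with $A\in\F_s$. No null sets are added. For $f\in L^1(\Prob)$, It\^o's theorem provides a $\cP$-measurable process $H^f$, unique $\Prob\otimes\lambda$ a.e., such that $|H^f|_2<\infty$ a.s.\ and
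\[
M^f_t=\E[f]+\int_0^tH^f_s\,dW_s,\qquad0\le t\le T .
\]

When $g$ is $s$-smooth, the last term of \eqref{eq-ibp} vanishes. The remaining identity is meaningful for many functions which are not $BV$.

\begin{definition}
Suppose that $f$ and $fW_t$ are integrable, for every $t$. A \emph{predictable derivative} of $f$ is a finite real measure $D^\cP f$ on $\cP$ such that
\begin{equation}\label{eq-pred}
\int gI_{]s,t]}\,dD^\cP f=\E\big[fg\,(W_t-W_s)\big]
\end{equation}
for all $0\le s<t\le T$ and all $s$-smooth $g$.
\end{definition}

The test processes in \eqref{eq-pred} form a multiplicative class which contains $1$ and generates $\cP$. So $D^\cP f$ is unique when it exists. If $f$ is $BV$, it is the restriction of $\mu_f$ to $\cP$. The next proposition says exactly when it exists, and shows that it never has a singular part.

\begin{proposition}\label{prop-criterion}
Suppose that $f$ and $fW_t$ are integrable, for every $t$. The following are equivalent:
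\begin{enumerate}
\item[(a)] $f$ has a predictable derivative;
\item[(b)] the sums $\sum_i\E\big|\E[f(W_{t_{i+1}}-W_{t_i})|\F_{t_i}]\big|$ are bounded over all partitions $(t_i)$ of $[0,T]$;
\item[(c)] $H^f\in L^1(\Prob\otimes\lambda)$.
\end{enumerate}
In that case $D^\cP f=H^f.(\Prob\otimes\lambda)$, and \eqref{eq-pred} holds for every bounded $\F_s$-measurable $g$.
\end{proposition}

\begin{proof}
Assume (a). If each $g_i$ is $t_i$-smooth and $|g_i|\le1$, then
\[
\sum_i\E\big[fg_i(W_{t_{i+1}}-W_{t_i})\big]\le|D^\cP f|(\Omega_T).
\]
Letting $g_i$ converge a.s.\ to the sign of the $i$-th conditional expectation gives (b).

Assume (b). The continuous process $X_t=M_tW_t=\E[fW_t|\F_t]$ is integrable, and
\[
\E[X_t-X_s|\F_s]=\E[f(W_t-W_s)|\F_s].
\]
Thus (b) states that $X$ is a quasimartingale. By Rao's theorem (\cite{rao}; \cite{protter}, Chapter III), $X$ is the difference of two nonnegative right-continuous supermartingales. Their Doob-Meyer decompositions express $X$ as a local martingale plus a predictable process of integrable variation. Such a decomposition is unique. By It\^o's product rule, its second term is $\int_0^tH^f_s\,ds$, and (c) follows.

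Assume (c). Let $\psi_j(x)=j\tanh(x/j)$, fix $s<t$, and put $B_r=W_r-W_s$. By It\^o's formula,
\[
M_u\psi_j(B_u)-\int_s^u\Big(H^f_r\psi_j'(B_r)+\tfrac12M_r\psi_j''(B_r)\Big)dr,\qquad s\le u\le t,
\]
is a local martingale starting from $0$. It is of class (D), because $M$ is of class (D), $H^f$ is integrable and $\psi_j\in C^2_b(\R)$. Hence, for bounded $\F_s$-measurable $g$,
\begin{equation}\label{eq-tanh}
\E\big[fg\,\psi_j(B_t)\big]=\E\Big[g\int_s^t\Big(H^f_r\psi_j'(B_r)+\tfrac12M_r\psi_j''(B_r)\Big)dr\Big].
\end{equation}
Only the integrability of $f$ and $H^f$ has been used in \eqref{eq-tanh}. Now $|\psi_j(x)|\le|x|$, $0\le\psi_j'\le1$ and $|\psi_j''|\le1/j$, while $\psi_j(x)\to x$ and $\psi_j'\to1$. Since $fB_t$ is integrable, dominated convergence gives $\E[fgB_t]=\E[g\int_s^tH^f_r\,dr]$. This proves (a) and the final assertion.
\end{proof}

\subsection{Statement and proof of the main result}

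\begin{theorem}\label{thm-main}
Let $f\in\LL$.
\begin{enumerate}
\item The predictable derivative $D^\cP f$ exists and is absolutely continuous with respect to $\Prob\otimes\lambda$. Its density is $H=H^f$, so that
\[
f=\E[f]+\int_0^TH_s\,dW_s ,
\]
and it satisfies
\begin{equation}\label{eq-sharp}
\Big(\int_0^T\big(\E|H_s|\big)^2ds\Big)^{1/2}\le\Gamma(f).
\end{equation}
\item If $f$ is $BV$, then $|\mu_f|(B)=0$ for every $B\in\cP$ with $(\Prob\otimes\lambda)(B)=0$. Here $|\mu_f|$ is the total variation of $\mu_f$ on the full product $\sigma$-algebra.
\item If $f$ is $BV$, then the representation converges in $BV$. More precisely, for integers $n>|\E[f]|$, let
\[
\tau_n=\inf\{t:|M^f_t|\ge n\}\wedge T,\qquad f_n=\E[f]+\int_0^{\tau_n}H_s\,dW_s .
\]
Then each $f_n$ is a bounded $BV$ function, $V(f_n)$ is nondecreasing with limit $V(f)$, and $\|f-f_n\|_{BV}\to0$.
\end{enumerate}
\end{theorem}

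\begin{remark}
For $BV$ functions, $D^\cP f$ is the restriction of $\mu_f$ and $\Gamma(f)\le|Df|(\Omega)$. So the first statement alone contains the formula of \cite{pt} and, by the Cauchy-Schwarz inequality, the estimate on $H$ proved there.
\end{remark}

\begin{proof}
(1) Call \emph{sign process} a process $\epsilon=\sum_i\epsilon_iI_{]t_i,t_{i+1}]}$, where $(t_i)$ is a partition of $[0,T]$ and $\epsilon_i$ is $\F_{t_i}$-measurable with values in $\{-1,1\}$. If $k$ is a deterministic step function with $|k|_2=1$, then $\int_0^Tk\epsilon\,dW$ is standard normal. By Lemma \ref{lem-gamma},
\begin{equation}\label{eq-sign}
\E\Big[f\int_0^Tk\epsilon\,dW\Big]\le\Gamma(f)<\infty .
\end{equation}
Taking $k=T^{-1/2}$ and suitable signs, we see that the sums in Proposition \ref{prop-criterion}(b) are at most $T^{1/2}\Gamma(f)$. Hence $D^\cP f=H.(\Prob\otimes\lambda)$, and the left side of \eqref{eq-sign} equals $\E\int_0^Tk\epsilon H\,ds$.

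Finite unions of strictly predictable rectangles form an algebra which generates $\cP$. They therefore approximate $\{H\ge0\}$ with respect to the finite measure $|H|.(\Prob\otimes\lambda)$. It follows that
\[
\int_0^Tk(s)\,\E|H_s|\,ds\le\Gamma(f)
\]
for every step function $k$ of unit norm. The dyadic averages of $s\mapsto\E|H_s|$ thus have $L^2$ norm at most $\Gamma(f)$, and Fatou's lemma gives \eqref{eq-sharp}.

(2) Let $u$ be any smooth function. Then $uf\in\LL$. Applying \eqref{eq-ibp} to $ug$, with $g$ an $s$-smooth function, we find that $D^\cP(uf)$ is the restriction to $\cP$ of
\[
u.\mu_f+(f\,\partial u).(\Prob\otimes\lambda).
\]
By the first part, this restriction is absolutely continuous. So $u.\mu_f$ vanishes on every $\Prob\otimes\lambda$-null set of $\cP$. If $B$ is such a set, so is $B\cap(\Omega\times\,]s,t])$. Therefore
\[
\int uI_{]s,t]}\,I_B\,d\mu_f=0
\]
for all smooth $u$ and all $s<t$. The functions $uI_{]s,t]}$ form a multiplicative class which contains $1$ and generates the full product $\sigma$-algebra. Hence $I_B.\mu_f$ is the zero measure, that is, $|\mu_f|(B)=0$.

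(3) We have $f_n=M^f_{\tau_n}$, so $|f_n|\le n$ and $f_n$ is $BV$ by Theorem \ref{thm-stopping}. The same theorem, applied to $f_{n+1}$, gives $V(f_n)\le V(f_{n+1})$. By Theorem \ref{thm-distant} for the constant sequence, $\|f-R_nf\|_{BV}\to0$. In particular, $h_n=-R_nf$ converges strictly to $-f$. By \eqref{eq-two}, $f_n=-R_nh_n$, and a second application of Theorem \ref{thm-distant} gives
\[
\|f_n-R_nf\|_{BV}=\|h_n-R_nh_n\|_{BV}\to0 .
\]
Thus $\|f-f_n\|_{BV}\to0$, and consequently $V(f_n)\to V(f)$.
\end{proof}

\subsection{Optimality and a converse}

The first statement of Theorem \ref{thm-main} is optimal for each individual law. The examples are the Bass martingales, which are the extremals in \cite{bbhk}.

\begin{proposition}\label{prop-optimal}
Let $q$ be nondecreasing, and let $f=q(W_T/\sqrt T)$ be integrable. Then
\[
\int_0^T\E|H^f_s|\,ds=T^{1/2}\,\Gamma(f),
\]
whether finite or not. Hence equality in \eqref{eq-sharp} is attained for every law in $\LL$. Every other integrable law is the law of some $f$ for which $H^f$ is not the density of a finite measure.
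\end{proposition}

\begin{proof}
The inequality $\le$ follows from Lemma \ref{lem-gamma} and \eqref{eq-sharp}. For the opposite one, we may assume that $H^f$ is integrable and that $q(0)=0$. Use \eqref{eq-tanh} with $s=0$, $t=T$ and $g=1$. The variables $f\psi_j(W_T)$ are nonnegative and increase to $fW_T$. By \eqref{eq-gamma}, the limit of the identity is $T^{1/2}\Gamma(f)=\E\int_0^TH^f_s\,ds$.
\end{proof}

\begin{remark}\label{rem-hardy}
The two norms in \eqref{eq-sharp} cannot be taken in the opposite order, even on $\D^{1,1}$. With $Z=W_T/\sqrt T$, the positive function $f=e^{Z^2/2}(1+Z^2)^{-3/2}$ belongs to $\D^{1,1}$, but $\E[f\log^+f]=\infty$. By \eqref{eq-os}, $\Prob(S\ge b)\ge b^{-1}\E[fI_{\{f\ge b\}}]$ for $b>\E[f]$. Integrating in $b$ gives $\E[S]=\infty$. By Davis' inequality, $\E|H^f|_2=\infty$.
\end{remark}

\begin{remark}
In the third statement, the times $\tau_n$ cannot be replaced by an arbitrary localizing sequence, by Remark \ref{rem-stopping}. Deterministic times $t\uparrow T$ do not work either. For $f=I_{\{W_T>0\}}$, each $M^f_t$ with $t<T$ lies in $\D^{1,1}$, a closed subspace of $BV$ which does not contain $f$.
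\end{remark}

By Dudley's theorem \cite{dudley}, an identity $f=c+\int_0^TK_s\,dW_s$ determines neither $c$ nor $K$. A bound on the total variations of the localized integrals removes this ambiguity. Together with Theorem \ref{thm-main}, the next result characterizes the integrands of $BV$ functions.

\begin{proposition}\label{prop-converse}
Let $c\in\R$, let $K$ be predictable with $|K|_2<\infty$ a.s., and put
\[
X_t=c+\int_0^tK_s\,dW_s,\qquad\tau_n=\inf\{t:|X_t|\ge n\}\wedge T .
\]
If $\sup_nV(X_{\tau_n})<\infty$, then $f=X_T$ is $BV$, $c=\E[f]$, and $K$ is a version of the density of $D^\cP f$.
\end{proposition}

\begin{proof}
We have $\E[X_{\tau_n}]=c$ and $\Gamma(X_{\tau_n})\le V(X_{\tau_n})$. By Lemma \ref{lem-gamma}, the sequence $(X_{\tau_n})$ is uniformly integrable. It converges to $f$ a.s., hence in $L^1(\Prob)$, and $f$ is $BV$ by Theorem \ref{thm-approx}. Passing to the limit in $X_{t\wedge\tau_n}=\E[X_{\tau_n}|\F_t]$ gives $X=M^f$. Thus $c=\E[f]$ and $K=H^f$.
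\end{proof}

\section{Applications}\label{sec-appl}

We specialize the results above first to indicator functions and then to $\D^{1,1}$. In each case we obtain a form of Doob's maximal inequality which involves one derivative.

\subsection{The case of sets of finite perimeter}

Let $A$ be a set of finite perimeter with $0<\Prob(A)<1$, and let $H$ be the density of $D^\cP I_A$. For $\Prob(A)<b\le1$, put
\[
S=\max_t\Prob(A|\F_t),\qquad A_b=\{S\ge b\},\qquad\tau(b)=\inf\{t:\Prob(A|\F_t)\ge b\}\wedge T .
\]

\begin{proposition}\label{prop-perimeter}
Every $A_b$ has finite perimeter, and
\[
\Per(A_b)\le\frac{\Per(A)}b,\qquad I_{A_b}=\frac{\Prob(A)}b+\frac1b\int_0^{\tau(b)}H_s\,dW_s .
\]
For each $b$, the factor $1/b$ in the inequality is optimal. Moreover, $S$ is $BV$, with $V(S)\le\Per(A)\log(1/\Prob(A))$.
\end{proposition}

\begin{proof}
Outside $A_b$ we have $I_A\le S<1$, and so $I_A=0$. Hence $R_bI_A=bI_{A_b}$. The two formulas then follow from Theorems \ref{thm-stopping} and \ref{thm-main}.

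If $A$ is a half-space of probability $p<b$, then $\Per(A)=\cU(p)$, while $\Per(A_b)\ge\cU(p/b)$ by \eqref{eq-coarea}. As $p\to0$ we have $\cU(p)\sim p\sqrt{2\log(1/p)}$, so $\cU(p/b)/\cU(p)\to1/b$.

Finally, $S=\Prob(A)+\int_{\Prob(A)}^1I_{A_b}\,db$. The Riemann sums of this integral converge uniformly, and lower semicontinuity gives the bound on $V(S)$.
\end{proof}

\begin{example}
Let $A=\{W_T>y\}$ and $b=\Phi(c)$, with $y+c\sqrt T>0$. For $t<T$, we have $\Prob(A|\F_t)=\Phi((W_t-y)/\sqrt{T-t})$. Up to a null set, $A_b$ is therefore the event that $W$ meets the curve $t\mapsto y+c\sqrt{T-t}$. Its perimeter is at most $\varphi(y/\sqrt T)/\Phi(c)$, and
\[
I_{A_b}=\frac{\Phi(-y/\sqrt T)}{\Phi(c)}+\frac1{\Phi(c)}\int_0^{\tau(b)}\varphi\Big(\frac{y-W_s}{\sqrt{T-s}}\Big)\frac{dW_s}{\sqrt{T-s}} .
\]
For $c=0$ this is the representation of $I_{\{\max W\ge y\}}$ given in \cite{pt}, Section 5.2.
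\end{example}

\subsection{The case of differentiable functions}

For an open set $O\subset\Omega$, let
\[
\Capa(O)=\inf\big\{\|u\|_{1,1}:u\in\D^{1,1},\ u\ge1\text{ a.s.\ on }O\big\}.
\]
For an arbitrary set, take the infimum over its open supersets. This set function is countably subadditive and dominates $\Prob$. Capacities of this kind are studied in \cite{trev-cap}, where the inequality below is proved for a single function in place of a martingale. A map on $\Omega$ is \emph{quasi-continuous} if there are open sets of arbitrarily small capacity such that its restrictions to their complements are continuous.

For $(1,p)$-capacities with $p>1$, quasi-sure regularity of martingales is classical (see e.g.\ \cite{ren}), and follows from \eqref{eq-gradient} and Doob's $L^p$ inequality. That argument fails for $p=1$, since by Remark \ref{rem-hardy} the maximum need not be integrable. Lemma \ref{lem-key} takes its place and gives a quasi-sure form of the theorem of \cite{kol}.

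\begin{proposition}\label{prop-capacity}
Let $f\in\D^{1,1}$. The process $\E[f]+\int_0^t\E[\partial_sf|\F_s]\,dW_s$ has a version $\tilde M$ which is quasi-continuous as a map from $\Omega$ to $C([0,T])$. In particular, $\tilde M_T$ is a quasi-continuous version of $f$. For every $b>0$,
\[
\Capa\big(\max_t|\tilde M_t|>b\big)\le\frac{\|f\|_{1,1}}b .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm-main}, the process in question is $M^f$. Suppose first that $f$ is smooth, and let $g=(f^2+\varepsilon^2)^{1/2}$. Then $g$ is smooth, $\|g\|_{1,1}\le\|f\|_{1,1}+\varepsilon$, and the open set $O=\{S^g>b\}$ contains $\{\max_t|M^f_t|>b\}$.

If $b\le\E[g]$, then $\Capa(O)\le1\le\|g\|_{1,1}/b$. Otherwise, choose $b'\in\,]\E[g],b[$ and a density $\rho$ supported in $]b',b[$. On $O$ we have $R_\rho g\ge b'$, so Lemma \ref{lem-key} gives $\Capa(O)\le\|g\|_{1,1}/b'$. Letting $b'\uparrow b$ and then $\varepsilon\downarrow0$ proves the inequality for smooth $f$.

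In general, take smooth $f_n$ with $\|f_n-f\|_{1,1}\le4^{-n}$. The open sets
\[
U_m=\bigcup_{n\ge m}\Big\{\max_t\big|M^{f_{n+1}}_t-M^{f_n}_t\big|>2^{-n}\Big\}
\]
satisfy $\Capa(U_m)\le2^{2-m}$. Outside $U_m$, the continuous maps $M^{f_n}:\Omega\to C([0,T])$ converge uniformly. Define $\tilde M$ as their limit outside $\bigcap_mU_m$, and as zero on that set. It is quasi-continuous, and it equals $M^f$ a.s.\ by Doob's inequality. Moreover,
\[
\big\{\max_t|\tilde M_t|>b\big\}\subset U_m\cup\big\{\max_t|M^{f_m}_t|>b-2^{1-m}\big\}.
\]
The estimate follows from the smooth case by letting $m\to\infty$.
\end{proof}

\begin{remark}
The constant $1$ is optimal, as one sees by taking $f=1$ and $b\uparrow1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ammp} L.~Ambrosio, M.~Miranda Jr., S.~Maniglia, D.~Pallara, $BV$ functions in abstract Wiener spaces, J. Funct. Anal. 258 (2010) 785--813.

\bibitem{ay} J.~Az\'ema, M.~Yor, Une solution simple au probl\`eme de Skorokhod, in: S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979, 90--115.

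\bibitem{bbhk} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann, S.~K\"allblad, Martingale Benamou-Brenier: a probabilistic perspective, Ann. Probab. 48 (2020) 2258--2289. arXiv:1708.04869.

\bibitem{clark} J.M.C.~Clark, The representation of functionals of Brownian motion by stochastic integrals, Ann. Math. Statist. 41 (1970) 1282--1295.

\bibitem{demeyer} B.~De Meyer, Price dynamics on a stock market with asymmetric information, Games Econom. Behav. 69 (2010) 42--71.

\bibitem{dudley} R.M.~Dudley, Wiener functionals as It\^o integrals, Ann. Probab. 5 (1977) 140--141.

\bibitem{fuku} M.~Fukushima, $BV$ functions and distorted Ornstein Uhlenbeck processes over the abstract Wiener space, J. Funct. Anal. 174 (2000) 227--249.

\bibitem{hino} M.~Fukushima, M.~Hino, On the space of $BV$ functions and a related stochastic calculus in infinite dimensions, J. Funct. Anal. 183 (2001) 245--268.

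\bibitem{kol} I.~Karatzas, D.~Ocone, J.~Li, An extension of Clark's formula, Stochastics Stochastics Rep. 37 (1991) 127--131.

\bibitem{ledoux} M.~Ledoux, Isoperimetry and Gaussian analysis, in: Lectures on Probability Theory and Statistics, Lecture Notes in Math. 1648, Springer, 1996, 165--294.

\bibitem{nualart} D.~Nualart, The Malliavin Calculus and Related Topics, 2nd ed., Springer, 2006.

\bibitem{ocone} D.~Ocone, Malliavin's calculus and stochastic integral representations of functionals of diffusion processes, Stochastics 12 (1984) 161--185.

\bibitem{pt} M.~Pratelli, D.~Trevisan, Functions of bounded variation on the classical Wiener space and an extended Ocone-Karatzas formula, Stochastic Process. Appl. 122 (2012) 2383--2399. arXiv:1109.5071.

\bibitem{protter} P.~Protter, Stochastic Integration and Differential Equations, 2nd ed., Springer, 2004.

\bibitem{rao} K.M.~Rao, Quasi-martingales, Math. Scand. 24 (1969) 79--92.

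\bibitem{ren} J.~Ren, On smooth martingales, J. Funct. Anal. 120 (1994) 72--81.

\bibitem{ry} D.~Revuz, M.~Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, 1999.

\bibitem{trev-cap} D.~Trevisan, $BV$-capacities on Wiener spaces and regularity of the maximum of the Wiener process, arXiv:1204.6652.

\bibitem{trev-max} D.~Trevisan, $BV$-regularity for the Malliavin derivative of the maximum of the Wiener process, arXiv:1301.1199.

\bibitem{ustunel} A.S.~\"Ust\"unel, Analysis on Wiener space and applications, arXiv:1003.1649.

\bibitem{weigt} J.~Weigt, Variation of the uncentered maximal characteristic function, arXiv:2004.10485.

\end{thebibliography}

\end{document}
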